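\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\field}{\Bbbk}
\newcommand{\up}{{\uparrow}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bb}{\mathfrak b}

\title{Crowns and the Complexity of Persistent Sheaf Cohomology\\ on Finite Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey, Russold and Samaga asked on which finite posets persistent sheaf cohomology can be computed in polynomial time. We give two classifications. If the bars have to be listed one by one, a class closed under subposets admits a polynomial-time algorithm exactly when it omits some ordinal sum of three-element antichains. If the barcode is returned as a table of multiplicities, we compute it in polynomial time on all crown-free posets, although it can have exponentially many bars. These posets include all finite subsets of $\mathbb R^2$. Every crown has to be forbidden: for each $q\geq3$, the problem is NP-hard on the posets whose crowns all have $2q$ elements. It follows that the problem is polynomial for dominance orders of boxes in the plane and NP-hard for boxes in $\mathbb R^3$. We also prove that posets of width three, the smallest width at which crowns occur, have torsion-free homology.
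\end{abstract}

\section{Introduction}
A \emph{persistent sheaf} on a finite poset $X$ is a sequence
\[
\vec F:\quad F_0\longrightarrow F_1\longrightarrow\cdots\longrightarrow F_m
\]
of functors from $X$ to finite-dimensional vector spaces. Its cohomology in each degree is a persistence module and therefore has a barcode. When $X$ is the face poset of a simplicial complex, Dey, Russold and Samaga \cite{DRS} compute this barcode in cubic time. For a general poset they pass to the order complex, which may have exponentially many simplices, and for zigzags they find a polynomial-time shortcut. They end by asking which posets allow polynomial time and whether the general problem is NP-hard. Russold \cite{Rus} recently proved that it is, even for constant coefficients. This paper is about the first question.

The answer depends on how a barcode is written down. Let $J_h$ consist of $h$ three-element antichains, each entirely below the next. The constant sheaf on $J_h$ has $2^h$ bars in its top degree, so no algorithm can list them in polynomial time. We show that this is the only obstruction to listing. A class closed under subposets either contains every $J_h$ or has cochain complexes of polynomial size (Section~\ref{sec:list}).

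The length of the list is an avoidable obstacle, because there are only $O(m^2)$ different intervals and their multiplicities can be written in binary. Methods that build a cochain complex cannot take advantage of this. We give an algorithm that does (Section~\ref{sec:free}). It runs in polynomial time on every poset without a \emph{crown}, that is, without a subposet whose comparability graph is a cycle of length at least six. On such a poset the higher cohomology of an open set is a direct sum of lower cohomology groups of smaller open sets. Only quadratically many open sets occur in the recursion, so we can count the summands without constructing them.

We then prove that the hypothesis cannot be relaxed by allowing crowns of even one size (Section~\ref{sec:hard}). This gives our main result, Theorem~\ref{thm:dichotomy}: among all classes defined by forbidding crowns, the crown-free class is polynomial and every other class is NP-hard.

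The closest algorithms are those of Brown and Draganov \cite{BD} and of Ayzenberg, Gebhart, Magai and Solomadin \cite{AGMS}. They construct minimal resolutions or minimal cochain complexes, and hence take exponential time on $J_h$. We use their approach in Section~\ref{sec:list}, where our contribution is the size bound. Chach\'olski, Levi and Meshulam \cite{CLM} determined the homotopy types of complexes generated by two permutations, which corresponds to constant coefficients on subsets of the plane. Crowns appear in the work of Igusa and Zacharia \cite{IZ} on incidence algebras of global dimension two. The idea of describing all syzygies by a finite list of modules is familiar from monomial algebras \cite{ZH}. Our reduction follows \cite{Rus} in indexing homology classes by truth assignments, but it needs a different construction to control the crowns.

\textbf{Applications:} We obtain polynomial-time algorithms for barcodes and Betti tables over arbitrary finite subsets of $\mathbb R^2$, and a sharp threshold between boxes in $\mathbb R^2$ and boxes in $\mathbb R^3$ (Section~\ref{sec:app}). We do not settle the complexity for subsets of $\mathbb R^3$ or for posets of width three. For width three we prove instead that the homology has no torsion (Section~\ref{sec:width}).

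\section{Posets, sheaves, and barcodes}\label{sec:background}
Throughout, $X$ is a poset with $n$ elements and $\field$ is a field. Subposets carry the induced order, and a class of posets is \emph{hereditary} if it is closed under subposets. We write $\up a=\{x\mid x\geq a\}$ and use $X_{<x}$ and $X_{>x}$ for the elements strictly below and above $x$. The \emph{width} of $X$ is the size of a largest antichain. The homology of $X$ means the homology of its order complex.

\begin{definition}[Crown]
For $q\geq3$, the \emph{$q$-crown} has elements $a_i,b_i$ for $i\in\mathbb Z/q$, and its only strict relations are $a_i<b_i$ and $a_{i+1}<b_i$. A poset is \emph{crown-free} if it has no $q$-crown as a subposet for any $q\geq3$.
\end{definition}

A \emph{sheaf} is a functor $F\colon X\to\mathbf{vec}$. For an up-set $U\subseteq X$, let $\field_U$ be the sheaf that is constant with value $\field$ on $U$ and zero elsewhere. The sheaf $\field_{\up a}$ is projective and $\Hom(\field_{\up a},F)=F(a)$. The cohomology of $F$ on $U$ is
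\[
H^k(U,F)=\Ext^k(\field_U,F).
\]
It is computed, naturally in $F$, by the cochains on the order complex,
\begin{equation}\label{eq:cochains}
C^k(U,F)=\bigoplus_{x_0<\dots<x_k\text{ in }U}F(x_k).
\end{equation}
In particular it vanishes for $k\geq n$, and $H^k(X,\field_X)$ is dual to $H_k(X;\field)$.

A persistent sheaf is given by the matrices of all its maps. Its \emph{size} is $N=\sum_{i=0}^m\big(1+\sum_x\dim F_i(x)\big)$. The \emph{barcode table} of $H^k(U,\vec F)$ records the multiplicity of each interval in binary. By \eqref{eq:cochains}, every multiplicity is at most $2^nN$, so the table has polynomial size. We count a field operation as one step. Over a fixed finite field our algorithms are therefore polynomial in the usual bit model. We use the following result as a subroutine.

\begin{theorem}[{\cite[Sections 3--5]{DRS}}]\label{thm:drs}
Let $L\to M\to M'$ be a complex of persistence modules given by matrices. If the number of indices and the sum of the dimensions of all its vector spaces are at most $s$, the barcode of its homology can be listed in $O(s^3)$ time.
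\end{theorem}

\section{Computing barcodes from small resolutions}\label{sec:list}
In this section we determine the hereditary classes on which barcodes can be listed in polynomial time. Put $b(X)=\sum_{k\geq-1}\dim\widetilde H_k(X;\field)$, so that $b(\emptyset)=1$. The link of $y$ in the order complex is the join of the order complexes of $X_{<y}$ and $X_{>y}$. The long exact sequence for removing $y$ and the K\"unneth formula give
\begin{equation}\label{eq:remove}
b(X)\leq b(X\setminus\{y\})+b(X_{<y})\,b(X_{>y}).
\end{equation}

\begin{proposition}\label{prop:betti}
If $X$ does not contain $J_h$, then $b(X)\leq(n+1)^{2h-2}$.
\end{proposition}

\begin{proof}
Let $h=1$, so that $X$ has width at most two. If $X$ has one minimal element, it is a cone. If it has two, say $a$ and $a'$, then it is the union of the cones $\up a$ and $\up a'$, and $b(X)=b(\up a\cap\up a')$. Hence $b(X)\leq1$ by induction on $n$.

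Let $h\geq2$, and let $D$ be the down-set of all $x$ for which $X_{<x}$ has width at most two. If $D'\subseteq D$ is a down-set, removing its elements from the top and applying \eqref{eq:remove} gives $b(D')\leq n+1$. Now remove the elements of $X\setminus D$ from the bottom. This gives
\[
b(X)\leq b(D)+\sum_{y\notin D}b(D\cap X_{<y})\,b(X_{>y}).
\]
For $y\notin D$ there is a three-element antichain below $y$, so $X_{>y}$ does not contain $J_{h-1}$. By induction on $h$, we get $b(X)\leq(n+1)\big(1+n(n+1)^{2h-4}\big)\leq(n+1)^{2h-2}$.
\end{proof}

\begin{theorem}\label{thm:list}
Let $\mathcal C$ be a hereditary class. The barcodes of persistent sheaves on posets in $\mathcal C$ can be listed in polynomial time if and only if $J_h\notin\mathcal C$ for some $h$. In that case $O((n+1)^{6h}N^3)$ time suffices for all degrees.
\end{theorem}

\begin{proof}
The order complex of $J_h$ is a join of $h$ three-point sets. Thus $\dim H^{h-1}(J_h,\field_{J_h})=2^h$ for $h\geq2$, which proves necessity.

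Suppose that $X$ does not contain $J_h$. We build a minimal resolution, as in \cite{AGMS,BD}. Start with a chain complex $C$ that has a single generator, in degree $-1$. All further generators will be labeled by elements of $X$. For a down-set $D$, let $C_D$ be spanned by the first generator and those with labels in $D$. Go through $X$ in a linear extension. At $x$, choose cycles representing a basis of the homology of $C_{X_{<x}}$, and for each of them add a generator with label $x$ and with this cycle as its boundary.

Afterwards $C_{X_{\leq x}}$ is acyclic for every $x$. Replacing each generator with label $x$ by $\field_{\up x}$ therefore gives a projective resolution of $\field_X$. The same holds on every down-set $D$, so $C_D$ computes $\widetilde H_*(D;\field)$. Hence exactly $b(X_{<x})$ generators have label $x$. By Proposition~\ref{prop:betti}, the construction needs $n$ rounds of Gaussian elimination on matrices of size at most $(n+1)^{2h-1}$. Applying $\Hom(-,\vec F)$ to the resolution gives a complex of persistence modules of total dimension at most $(n+1)^{2h-2}N$. Theorem~\ref{thm:drs} lists its barcodes.
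\end{proof}

\section{Computing cohomology over crown-free posets}\label{sec:free}
We now turn to barcode tables. A family of subsets of a finite set $A$ is \emph{totally balanced} if there are no distinct elements $a_i\in A$ and members $S_i$, indexed by $\mathbb Z/q$ with $q\geq3$, such that $S_i\cap\{a_1,\dots,a_q\}=\{a_i,a_{i+1}\}$ for all $i$. We need one classical fact about such families.

\begin{theorem}[Brouwer and Kolen \cite{BK}; see also \cite{AF}]\label{thm:nest}
For every totally balanced family on a nonempty finite set $A$, there is an $a\in A$ such that the members containing $a$ form a chain under inclusion.
\end{theorem}

\begin{proposition}\label{prop:tree}
Let $X$ be crown-free and let $U$ be a nonempty up-set. In $O(n^4)$ time one can find a tree $T_U$ with vertex set $\min U$ such that, for each $x\in U$, the set $S_x=\{a\in\min U\mid a\leq x\}$ spans a connected subtree.
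\end{proposition}

\begin{proof}
Suppose that $a_1,\dots,a_q$ and $S_{x_1},\dots,S_{x_q}$ violate total balance. The sets $S_{x_i}$ are pairwise incomparable, and hence so are the $x_i$. Each $x_i$ lies above two minimal elements and so is not minimal. These $2q$ elements form a crown. Thus the family $(S_x)$ is totally balanced, and so is its restriction to any $A\subseteq\min U$.

We construct a tree for the family $(S_x\cap A)$ by induction on $|A|$. The case $|A|=1$ is clear. Otherwise choose $a$ by Theorem~\ref{thm:nest} and take a tree for $A\setminus\{a\}$. If some member of size at least two contains $a$, attach $a$ to another element $a'$ of the smallest such member. Every member containing $a$ is then either $\{a\}$ or contains $a'$, so all members remain connected. If there is no such member, attach $a$ anywhere. Testing one candidate for $a$ takes $O(n^2)$ time, which gives the time bound.
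\end{proof}

For an edge $e=\{a,a'\}$ of $T_U$, put $U_e=\up a\cap\up a'$.

\begin{proposition}\label{prop:split}
For every persistent sheaf $\vec F$ and every $k\geq2$, there is an isomorphism of persistence modules
\[
H^k(U,\vec F)\cong\bigoplus_{e\in T_U}H^{k-1}(U_e,\vec F).
\]
\end{proposition}

\begin{proof}
Orient the edges of $T_U$. The boundary map and the augmentation define a sequence of sheaves
\[
0\longrightarrow\bigoplus_{e\in T_U}\field_{U_e}\longrightarrow\bigoplus_{a\in\min U}\field_{\up a}\longrightarrow\field_U\longrightarrow0 .
\]
At $x\notin U$ all terms vanish. At $x\in U$ it is the augmented chain complex of the nonempty tree spanned by $S_x$. Hence it is exact. The middle term is projective, so for $k\geq2$ the connecting map from $\bigoplus_e\Ext^{k-1}(\field_{U_e},F)$ to $\Ext^k(\field_U,F)$ is an isomorphism. It is natural in $F$, and therefore commutes with the maps induced by $F_i\to F_{i+1}$.
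\end{proof}

Each $U_e$ is determined by two elements of $X$, however complicated $U$ may be. This leads to the algorithm \textbf{TreeCohom}.

\medskip
\noindent\textbf{Input:} A crown-free poset $X$ and a persistent sheaf $\vec F$ on $X$.

\noindent\textbf{Step 1:} Let $\mathcal U$ consist of $X$ and all sets $\up a\cap\up a'$. Compute $T_U$ for every nonempty $U\in\mathcal U$. The empty set has zero cohomology.

\noindent\textbf{Step 2:} For each $U\in\mathcal U$, compute the barcode tables $\beta^0_U$ and $\beta^1_U$ of $H^0(U,\vec F)$ and $H^1(U,\vec F)$ by applying Theorem~\ref{thm:drs} to the degrees $0,1,2$ of \eqref{eq:cochains}.

\noindent\textbf{Step 3:} For $k=2,\dots,n-1$ and each nonempty $U\in\mathcal U$, set $\beta^k_U=\sum_{e\in T_U}\beta^{k-1}_{U_e}$.

\noindent\textbf{Output:} The tables $\beta^k_X$ for all $k$.

\begin{theorem}\label{thm:algorithm}
The algorithm \textbf{TreeCohom} computes the barcode tables of $H^k(X,\vec F)$ in all degrees in $O(n^8N^3)$ time.
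\end{theorem}

\begin{proof}
Barcode tables add under direct sums, and every $U_e$ belongs to $\mathcal U$. Correctness follows from Proposition~\ref{prop:split} by induction on $k$. There are $O(n^2)$ sets in $\mathcal U$, so Step 1 takes $O(n^6)$ time. Each complex in Step 2 has total dimension $O(n^2N)$, so this step takes $O(n^8N^3)$ time. Step 3 makes $O(n^4N^2)$ additions of integers with $O(n+\log N)$ bits.
\end{proof}

\begin{example}
The poset $J_h$ is crown-free. Its tree is a path through the three minimal elements, and for both edges the set $U_e$ is the copy of $J_{h-1}$ above them. Hence $\beta^k_{J_h}=2\beta^{k-1}_{J_{h-1}}$ for $k\geq2$ and any persistent sheaf. For the constant sheaf, Step 2 finds four bars in $H^1(J_2)$, and Step 3 doubles this number $h-2$ times.
\end{example}

\section{Posets with crowns of a single size}\label{sec:hard}
Fix $q\geq3$. In this section we encode satisfiability in posets whose only crowns are $q$-crowns.

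\begin{definition}[Layered poset]
Let $Q_0,\dots,Q_T$ be disjoint finite sets, and for each $y\in Q_t$ let $D(y)$ be a subset of $Q_{t-1}$, where $Q_{-1}=\emptyset$. The associated \emph{layered poset} is the union of the $Q_t$, with $x<y$ if $x\in D(y)$ or if $x$ lies at least two layers below $y$.
\end{definition}

\begin{proposition}\label{prop:two}
Every crown in a layered poset lies in two consecutive layers.
\end{proposition}

\begin{proof}
Let $t$ be the lowest layer that the crown meets. Let $P$ be its part in $Q_t$ and $P'$ its part in layers $t+2$ and higher, and suppose $P'\neq\emptyset$. Every element of $P$ is comparable to every element of $P'$. In a cycle of length at least six, a complete bipartite subgraph is a path with at most three vertices. The rest of the crown is then a path with at least three vertices. But it lies in the antichain $Q_{t+1}$, a contradiction.
\end{proof}

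Define vector spaces recursively. Put $Z_{-1}=\field$ and $M_x=\field$ for $x\in Q_0$. Given subspaces $M_x\subseteq Z_{t-1}$ for $x\in Q_t$, let
\[
Z_t=\Big\{(z_x)\in\bigoplus_{x\in Q_t}M_x\ \Big|\ \sum_xz_x=0\Big\}.
\]
For $\tau\subseteq Q_t$, let $M_\tau\subseteq Z_t$ consist of the vectors supported on $\tau$. For $y\in Q_{t+1}$, put $M_y=M_{D(y)}$.

\begin{proposition}\label{prop:top}
For a layered poset $X$ we have $\widetilde H_T(X;\field)\cong Z_T$.
\end{proposition}

\begin{proof}
A $t$-simplex in the order complex of $Q_0\cup\dots\cup Q_t$ has one vertex in each layer. A $t$-chain is thus uniquely a sum of cones $\sum_{x\in Q_t}z_x*x$, where the simplices of $z_x$ end in $D(x)$; for $t=0$ the $z_x$ are scalars. It is a reduced cycle if and only if every $z_x$ is a reduced cycle and $\sum_xz_x=0$. By induction, $Z_t$ is the space of reduced $t$-cycles. There are no simplices of dimension $T+1$.
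\end{proof}

We construct each layer from a list of colored \emph{templates}. A template for layer $t\geq1$ is a subset $\tau\subseteq Q_{t-1}$, and a \emph{copy} of it is an element $x\in Q_t$ with $D(x)=\tau$. A template for layer $0$ is a symbol $\tau$ with $M_\tau=\field$. Given such a list, let $B_c$ be the external direct sum of the spaces $M_\tau$ of color $c$. The \emph{relation space} of the list is
\[
R=\ker\Big(\bigoplus_cB_c\longrightarrow Z_{t-1}\Big).
\]
We write $r^c$ for the component of $r\in R$ in $B_c$.

\begin{definition}[Encoding]
The list \emph{encodes} a family $(S_\alpha)$ of sets of colors if $R$ has a basis $(r_\alpha)$ with the following property. For each color $c$, the vectors $r_\alpha^c$ with $c\in S_\alpha$ are linearly independent, and the other $r_\alpha^c$ are zero.
\end{definition}

In this situation, for every set $S$ of colors,
\begin{equation}\label{eq:support}
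\{r\in R\mid r^c=0\text{ for all }c\notin S\}=\operatorname{span}\{r_\alpha\mid S_\alpha\subseteq S\}.
\end{equation}
Our sets $S_\alpha$ will always have at least two elements. By \eqref{eq:support}, each map $B_c\to Z_{t-1}$ is then injective.

\medskip
\noindent\textbf{The gadget:} Let $s=\lfloor q/2\rfloor$. Put $s$ copies of each template into $Q_t$, and let $G_{c,j}$ be the set of the $j$-th copies of the templates of color $c$. If $q$ is odd, also add an element $v$ with $D(v)=Q_{t-1}$, so that $M_v=Z_{t-1}$. The gadget supplies the following templates for layer $t+1$:
\begin{enumerate}
\item the \emph{pole} $\bigcup_cG_{c,1}$;
\item for each $c$, the \emph{$c$-links} $G_{c,j}\cup G_{c,j+1}$ with $1\leq j<s$;
\item if $q$ is even, a second pole $\bigcup_cG_{c,s}$; if $q$ is odd, a further $c$-link $G_{c,s}\cup\{v\}$ for each $c$.
\end{enumerate}
Since $q\geq3$, there is at least one $c$-link for each $c$. Consider the incidence graph between the new templates and the blocks $G_{c,j}$ and $\{v\}$. It consists of internally disjoint paths of length $q$, one for each color, which join the first pole to the second pole or to $v$. All its cycles have length $2q$.

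\begin{proposition}\label{prop:gadget}
Suppose that each $B_c\to Z_{t-1}$ is injective. Then the space of a pole is $R$, the space of a $c$-link is $B_c$, and the relation space of the new templates is isomorphic to $R$. The relation corresponding to $r\in R$ has component $\pm r$ at each pole and $\pm r^c$ at each $c$-link.
\end{proposition}

\begin{proof}
A pole contains one copy of each old template, so its space is $R$. By injectivity, the space of $G_{c,j}\cup G_{c,j+1}$ is $\{(u,-u)\mid u\in B_c\}$. The same description holds for $G_{c,s}\cup\{v\}$, with the second entry read in $Z_{t-1}$.

Every block $G_{c,j}$ lies in exactly two new templates. A relation with component $r$ at the first pole must therefore have component $(-r^c,r^c)$ at every $c$-link. If $q$ is even, it must have component $-r$ at the second pole, and this is allowed. If $q$ is odd, the remaining condition at $v$ says that the $r^c$ sum to zero in $Z_{t-1}$, which holds because $r\in R$.
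\end{proof}

\begin{theorem}\label{thm:hard}
Given a CNF formula $\varphi$, one can construct in polynomial time a layered poset $X$ and a degree $T$ such that every crown of $X$ is a $q$-crown and, over every field, $\dim H^T(X,\field_X)$ is the number of satisfying assignments of $\varphi$.
\end{theorem}

\begin{proof}
Let $\varphi$ have $\ell\geq1$ variables and $w$ clauses, none of which contains both a variable and its negation. We use the colors $1,\dots,w$ for the clauses and two further colors $0$ and $\infty$.

We first note how recoloring acts. Suppose that a list encodes $(S_\alpha)$, that we apply the gadget, and that we color its templates in any way. By Proposition~\ref{prop:gadget}, the component of the $\alpha$-th new basis vector in a given color is a tuple with entries of the form $\pm r_\alpha$ or $\pm r_\alpha^c$. If a linear combination of these tuples vanishes, then each position forces the coefficient of every $\alpha$ with a nonzero entry there to vanish. So the nonzero tuples are independent. The new list thus encodes the sets consisting of the colors given to the poles and to the $c$-links with $c\in S_\alpha$.

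\begin{enumerate}
\item Begin with two templates for layer $0$, colored $0$ and $\infty$. Their relation space is spanned by $(1,-1)$, so they encode the single set $\{0,\infty\}$.
\item For $j=1,\dots,w$, form the next layer with one gadget. Give each $c$-link the color $c$ and the poles the color $j$. After these steps the list encodes the single set $\{0,\infty,1,\dots,w\}$.
\item For each variable in turn, form the next layer with two gadgets on disjoint sets of elements, one for each truth value. Give the poles the color $0$. Give a $c$-link the color $0$ if $c$ is a clause satisfied by the truth value of its gadget, and the color $c$ otherwise. The new relation space is the direct sum of those of the two gadgets. By induction, the list encodes the family
\[
S_\alpha=\{0,\infty\}\cup\{\text{clauses not yet satisfied by }\alpha\},
\]
where $\alpha$ ranges over the assignments of the variables treated so far.
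\item Let the last layer $Q_T$, with $T=w+\ell$, consist of one copy of each template of color $0$ or $\infty$.
\end{enumerate}
By \eqref{eq:support}, $Z_T$ has a basis indexed by the satisfying assignments. Proposition~\ref{prop:top} gives the claim about $H^T$. Every list has $O(q(w+1))$ templates, so every layer has $O(q^2(w+1))$ elements.

By Proposition~\ref{prop:two}, a crown lies in some $Q_t\cup Q_{t+1}$. It contains no element of $Q_{t+1}$ that is above all of $Q_t$. Distinct elements of a crown have distinct sets of neighbors, so it contains at most one copy of each template for layer $t+1$ and at most one element of each block of $Q_t$. It therefore gives a cycle in the incidence graph of a gadget, and has $2q$ elements.
\end{proof}

Theorems~\ref{thm:algorithm} and~\ref{thm:hard} together give the classification.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
For $S\subseteq\{3,4,\dots\}$, let $\mathcal C_S$ be the class of posets that contain no $q$-crown with $q\notin S$.
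\begin{enumerate}
\item If $S=\emptyset$, the barcode tables of persistent sheaves on $\mathcal C_S$ can be computed in all degrees in polynomial time.
\item If $S\neq\emptyset$, then for $X\in\mathcal C_S$ and $k$ given as input, deciding whether $H^k(X,\field_X)\neq0$ is NP-hard and computing its dimension is \#P-hard.
\end{enumerate}
\end{theorem}

Taking $q$ large also shows that the problem stays NP-hard after forbidding any finite set of posets, each of which contains a crown.

\section{Applications}\label{sec:app}
\subsection{Points and boxes}
Order points of $\mathbb R^d$ coordinatewise. Order axis-parallel boxes by declaring $x<y$ if $x$ lies entirely before $y$ in each coordinate. The posets obtained from boxes are the intersections of $d$ interval orders.

\begin{theorem}
Barcode tables can be computed in polynomial time over every finite set of points or boxes in $\mathbb R^2$. For boxes in $\mathbb R^3$, deciding whether $H^k(X,\field_X)\neq0$ is NP-hard.
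\end{theorem}

\begin{proof}
Suppose that points or boxes in the plane form a $q$-crown. The upper right corners of the $a_i$ are pairwise incomparable, because the sets of elements above them are. They thus lie along a staircase, and each $b_j$ is above two consecutive ones. There are only $q-1$ consecutive pairs, a contradiction. Hence Theorem~\ref{thm:algorithm} applies.

For the second claim, take the poset of Theorem~\ref{thm:hard} with $q=3$. A layer $Q_t$ with $t<T$ consists of blocks $G^i_c$ and elements $v^i$, where $i\in\{1,2\}$ numbers the gadgets and the second gadget may be absent. Fix an order of the colors and order the layer in three ways:
\begin{enumerate}
\item $v^1$, the $G^1_c$ by increasing color, $v^2$, the $G^2_c$ by increasing color;
\item $v^2$, the $G^2_c$ by decreasing color, $v^1$, the $G^1_c$ by decreasing color;
\item all the blocks, then $v^1$ and $v^2$.
\end{enumerate}
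The link $G^i_c\cup\{v^i\}$ is the intersection of the initial segments ending with $G^i_c$ in the first two orders. The segments ending with gadget $i$ in these orders intersect in that gadget, and a segment of the third order removes $v^i$ and leaves the pole. So every $D(y)$ has the form $D_1(y)\cap D_2(y)\cap D_3(y)$, where $D_j(y)$ is an initial segment of the $j$-th order. In the layered poset $X_j$ defined by $D_j$, the strict down-sets of the elements form a chain under inclusion. This property characterizes finite interval orders \cite{Fis}. The order of $X$ is the intersection of those of $X_1$, $X_2$ and $X_3$.
\end{proof}

For points, the construction of \cite{Rus} already gives hardness in $\mathbb R^4$. That poset consists of $J_\ell$ and, for each clause $j\leq w$, a mapping cone over a subposet of $J_\ell$. Choose an order embedding $\iota\colon J_\ell\to[0,1)^2$. Send $x\in J_\ell$ to $(w,0,\iota(x))$, its copy in the $j$-th cone to $(j,-j,\iota(x))$, and the $j$-th apex to $(j,-j,1,1)$. This is an order embedding.

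\subsection{Betti tables}
The Betti table of a sheaf records the multiplicities of the indecomposable summands in its minimal projective or injective resolution. Computing it is hard on general posets \cite{Rus}.

\begin{corollary}
On crown-free posets, both Betti tables of a sheaf can be computed in polynomial time.
\end{corollary}

\begin{proof}
Let $E_x$ be the simple sheaf at $x$. The multiplicities in the minimal injective resolution of $F$ are the dimensions of $\Ext^k(E_x,F)$. Consider the sequence $0\to\field_{X_{>x}}\to\field_{\up x}\to E_x\to0$. It identifies these groups with the kernel and cokernel of $F(x)\to H^0(X_{>x},F)$ for $k=0,1$, and with $H^{k-1}(X_{>x},F)$ for $k\geq2$. Apply Theorem~\ref{thm:algorithm} to $X_{>x}$. The projective case is dual, since the opposite of a crown is a crown.
\end{proof}

\section{Posets of width three}\label{sec:width}
A poset of width two is crown-free, while the hard posets of Section~\ref{sec:hard} have unbounded width. Width three allows arbitrarily many interacting crowns. Nevertheless, the homology of such posets is much more restricted than that of general posets, which realize every finite simplicial complex.

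\begin{theorem}\label{thm:width}
If a finite poset $X$ has width at most three, then $H_k(X;\mathbb Z)$ is torsion-free for every $k$. In particular, $\dim H^k(X,\field_X)$ does not depend on $\field$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:width}.
\end{proof}

The proof describes each syzygy of the constant sheaf by three flags of subspaces. It shows that these can be refined to complete flags that admit no deformation preserving their pairwise positions.

\section{Conclusion}
We determined all hereditary classes on which the bars of persistent sheaf cohomology can be listed in polynomial time. For barcode tables we gave a polynomial-time algorithm on crown-free posets and showed that allowing crowns of any one size makes the problem NP-hard. This second classification does not cover all hereditary classes. A class can contain crowns and be tractable for another reason, such as bounded height. The main cases left open are finite subsets of $\mathbb R^3$ and posets of width three. Can the rigidity behind Theorem~\ref{thm:width} be used to compute Betti numbers at width three in polynomial time?

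\begin{thebibliography}{99}
\bibitem{AF} R.~P. Anstee and M. Farber. Characterizations of totally balanced matrices. \emph{J. Algorithms} 5, 1984.
\bibitem{AGMS} A. Ayzenberg, T. Gebhart, G. Magai and G. Solomadin. Sheaf theory: from deep geometry to deep learning. arXiv:2502.15476, 2025.
\bibitem{BGP} I.~N. Bernstein, I.~M. Gelfand and V.~A. Ponomarev. Coxeter functors and Gabriel's theorem. \emph{Russian Math. Surveys} 28, 1973.
\bibitem{BK} A.~E. Brouwer and A. Kolen. A super-balanced hypergraph has a nest point. Report ZW 146, Mathematisch Centrum, Amsterdam, 1980.
\bibitem{BD} A. Brown and O. Draganov. Discrete microlocal Morse theory. arXiv:2209.14993, 2022.
\bibitem{CLM} W. Chach\'olski, R. Levi and R. Meshulam. On the topology of complexes of injective words. \emph{J. Appl. Comput. Topol.} 4, 2020.
\bibitem{Deo} V.~V. Deodhar. On some geometric aspects of Bruhat orderings I. \emph{Invent. Math.} 79, 1985.
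\bibitem{DRS} T.~K. Dey, F. Russold and S.~N. Samaga. Efficient algorithms for complexes of persistence modules with applications. arXiv:2403.10958, 2024.
\bibitem{Dil} R.~P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Ann. of Math.} 51, 1950.
\bibitem{Fis} P.~C. Fishburn. \emph{Interval Orders and Interval Graphs}. Wiley, 1985.
\bibitem{IZ} K. Igusa and D. Zacharia. On the cohomology of incidence algebras of partially ordered sets. \emph{Comm. Algebra} 18, 1990.
\bibitem{Katz} N.~M. Katz. \emph{Rigid Local Systems}. Princeton University Press, 1996.
\bibitem{Rus} F. Russold. The complexity of computing homology and homotopy groups of finite topological spaces. arXiv:2612.05892, 2026.
\bibitem{ZH} B. Zimmermann Huisgen. Predicting syzygies over monomial relations algebras. \emph{Manuscripta Math.} 70, 1991.
\end{thebibliography}

\appendix
\section{Proofs in Section \ref{sec:width}}\label{app:width}
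The argument borrows three ideas: reflection functors \cite{BGP}, the preservation of rigidity under such operations \cite{Katz}, and Deodhar's method of following a path of flags relative to a fixed flag \cite{Deo}. We prove the statements that we need.

\medskip
\noindent\textbf{Constructions:} Fix a prime $p$. Let $V$ be a free module of finite rank over the $p$-adic integers $\Lambda$, and let a bar denote reduction modulo $p$. A \emph{flag} is the chain of submodules, called its \emph{members}, spanned by the initial segments of an ordered basis. Flags are \emph{compatible} if they arise from orderings of one basis. Let $\bb_F\subseteq\End(\bar V)$ be the space of endomorphisms preserving all members of $\bar F$.

A \emph{loop} is a cyclic sequence of flags $F_i$ in which neighbors are compatible. It is \emph{rigid} if the following holds. Whenever $\xi_i\in\End(\bar V)$ satisfy
\begin{equation}\label{eq:deform}
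\xi_i-\xi_{i+1}\in\bb_{F_i}+\bb_{F_{i+1}}\quad\text{for all }i,
\end{equation}
there is a $\xi$ with $\xi_i-\xi\in\bb_{F_i}$ for all $i$.

A flag $G$ is \emph{between} $F$ and $H$ if all three arise from one basis and any two basis vectors ordered alike by $F$ and $H$ are ordered in the same way by $G$.

\begin{proposition}\label{prop:insert}
Inserting a flag between two neighbors of a rigid loop gives a rigid loop.
\end{proposition}

\begin{proof}
Let $G$ be between the neighbors $F$ and $H$. In the common basis the three stabilizers are spanned by matrix units, and $\bb_F\cap\bb_H\subseteq\bb_G\subseteq\bb_F+\bb_H$. A solution of \eqref{eq:deform} for the longer loop thus restricts to one for the original loop. After subtracting a common $\xi$, we may assume $\xi_i\in\bb_{F_i}$ for all original flags. Then
\[
\xi_G\in(\bb_F+\bb_G)\cap(\bb_G+\bb_H)=\bb_G+(\bb_F\cap\bb_H)=\bb_G.\qedhere
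\]
\end{proof}

\begin{proposition}\label{prop:delete}
Any two flags of a rigid loop are compatible. Deleting a flag from a rigid loop gives a rigid loop.
\end{proposition}

\begin{proof}
\begin{enumerate}
\item We first show that any loop $(F_i')$ with the same reduction as the rigid loop $(F_i)$ is isomorphic to it. Suppose that they agree modulo $p^e$, where $e\geq1$. The permutation relating two compatible flags is determined by their reductions. Hence some automorphism $g$ takes $(F_i,F_{i+1})$ to $(F_i',F_{i+1}')$. Modulo $p^e$, it stabilizes the first pair. In a common basis this stabilizer consists of the invertible matrices with certain entries zero, so $g\bmod p^e$ lifts to an automorphism stabilizing the pair. Correcting by this lift, we may take $g=1+p^e\eta_i$.

Both $1+p^e\eta_i$ and $1+p^e\eta_{i+1}$ take $F_{i+1}$ to $F'_{i+1}$, so $\bar\eta_i-\bar\eta_{i+1}\in\bb_{F_{i+1}}$. Rigidity gives $\eta\in\End(V)$ with $\bar\eta_i-\bar\eta\in\bb_{F_i}$ for all $i$. After applying $(1+p^e\eta)^{-1}$ to the second loop, the two agree modulo $p^{e+1}$. The product of these corrections converges to an isomorphism.

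\item It now suffices to construct a loop with the same reduction in which every flag is compatible with the first, since any flag can be chosen as the first. By Proposition~\ref{prop:insert}, we may assume that neighbors are equal or differ by exchanging two consecutive basis vectors.

Put $F_0'=F_0$, and suppose that $F_i'$ lifts $\bar F_i$ and has a common basis with $F_0$. If $F_{i+1}=F_i$, put $F'_{i+1}=F'_i$. Otherwise they differ in one member, say the $r$-th. Let $u,u'$ be the $r$-th and $(r+1)$-st vectors of the common basis in the order of $F_i'$. The $r$-th member of $\bar F_{i+1}$ is spanned by the preceding member and a vector $\bar u'+\bar\lambda\bar u$. Lift $\bar\lambda$ to an element $\lambda$ that is zero or a unit, and use $u'+\lambda u$ to define $F_{i+1}'$. This flag is compatible with $F_i'$. It is also compatible with $F_0$: if $\lambda=0$, keep the basis, and otherwise replace by $u'+\lambda u$ whichever of $u,u'$ comes later in $F_0$.

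After going around the loop we reach a flag that is compatible with $F_0$ and has the same reduction. It equals $F_0$, so the lifted loop closes.

\item Let $F,G,H$ be consecutive and delete $G$. By the previous step the result is a loop. Given a solution of \eqref{eq:deform} for it, write $\xi_F-\xi_H=\beta_F-\beta_H$ with $\beta_F\in\bb_F$ and $\beta_H\in\bb_H$. Setting $\xi_G=\xi_F-\beta_F=\xi_H-\beta_H$ extends it to the original loop, which is rigid.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:restrict}
Let $(A,B,C)$ be a rigid loop and let $L$ be a member of $A$. The three flags induced on $L$ by intersection form a rigid loop. Moreover, the sum of $L$, a member of $B$ and a member of $C$ is a direct summand of $V$.
\end{proposition}

\begin{proof}
Take a common basis of $A$ and $B$. List first the vectors in $L$ and then the others, each group in the order of $B$. The resulting flag $B^L$ is between $A$ and $B$. Its members are the intersections and sums of $L$ with the members of $B$. By Propositions~\ref{prop:insert} and~\ref{prop:delete}, it is compatible with $C$, which proves the last claim.

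Define $C^L$ in the same way. Inserting $B^L,C^L$ and deleting $B,C$ shows that $(A,B^L,C^L)$ is rigid. All three flags have $L$ as a member, so they restrict to a loop on $L$. Extend endomorphisms of $\bar L$ by zero on a fixed complement. This takes stabilizers into stabilizers, and hence solutions of \eqref{eq:deform} on $\bar L$ to solutions on $\bar V$. The endomorphism $\xi$ given by rigidity preserves $\bar L$, and its restriction is the one required.
\end{proof}

Given a loop $(A,B,C)$, let
\[
W=\{(v_A,v_B,v_C)\in V^3\mid v_A+v_B+v_C=0\}.
\]
For distinct $P,Q\in\{A,B,C\}$, the coordinates $(v_P,v_Q)$ identify $W$ with $V^2$. Let $F_{PQ}$ be the flag on $W$ whose members are first the submodules $\{v_P\in L,\ v_Q=0\}$ for the members $L$ of $P$, and then the submodules $\{v_Q\in L\}$ for the members $L$ of $Q$.

\begin{proposition}\label{prop:hexagon}
If $(A,B,C)$ is rigid, then $(F_{BC},F_{CB},F_{AB},F_{BA},F_{CA},F_{AC})$ is a rigid loop.
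\end{proposition}

\begin{proof}
Write $\{P,P',Q\}=\{A,B,C\}$. Bases for $P$ and $Q$ together give a common basis of $F_{PQ}$ and $F_{QP}$. A common basis of $P$ and $P'$, placed in $\{v_Q=0\}$ and followed by lifts of a basis for $Q$, gives a common basis of $F_{PQ}$ and $F_{P'Q}$. So the sequence is a loop.

Let $(\xi_{PQ})$ solve \eqref{eq:deform}, and write $\bb_{PQ}$ for the stabilizer of $\bar F_{PQ}$. For each pair of neighbors, choose an endomorphism congruent to each of their two $\xi$'s modulo the respective stabilizer. Call it $\eta_Q$ for the pair $F_{PQ},F_{P'Q}$, and $\theta_{PQ}=\theta_{QP}$ for the pair $F_{PQ},F_{QP}$. Then
\begin{equation}\label{eq:cong}
\xi_{PQ}\equiv\eta_Q\equiv\theta_{PQ}\pmod{\bb_{PQ}}.
\end{equation}
Put $K_Q=\{v_Q=0\}\subseteq\bar W$. The map $\End(\bar W)\to\bigoplus_Q\Hom(K_Q,\bar W/K_Q)$ is onto. Indeed, for $\dim\bar V=1$ it goes from dimension four to dimension three and its kernel is the scalars, and the general case follows by tensoring with $\End(\bar V)$. After subtracting a common endomorphism, we may therefore assume that each $\eta_Q$ preserves $K_Q$.

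Identify $\bar W/K_Q$ with $\bar V$ by $v_Q$, and identify $K_Q$ with $\bar V$ by either of the other coordinates. The two choices differ by a sign, which does not affect endomorphisms. Let $\xi_Q$ and $\zeta_Q$ be the maps induced by $\eta_Q$ on $\bar W/K_Q$ and on $K_Q$, respectively.

By \eqref{eq:cong}, $\theta_{PQ}$ preserves both summands of $\bar W=K_Q\oplus K_P$. It thus induces the same endomorphism of $\bar V$ on $K_Q$ and on $\bar W/K_P$. Applying \eqref{eq:cong} to $F_{PQ}$ and to $F_{QP}$ gives $\zeta_Q\equiv\xi_P\pmod{\bb_P}$. Likewise $\zeta_Q\equiv\xi_{P'}\pmod{\bb_{P'}}$. Hence $(\xi_A,\xi_B,\xi_C)$ solves \eqref{eq:deform} for the original loop, and there is a $\xi$ with $\xi\equiv\xi_P\pmod{\bb_P}$ for all $P$.

Let $\xi$ act on $\bar W$ coordinatewise. Then $\eta_Q-\xi$ preserves $K_Q$, induces an element of $\bb_P$ on it, and induces an element of $\bb_Q$ on the quotient. So it lies in $\bb_{PQ}$, and \eqref{eq:cong} finishes the proof.
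\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
By Dilworth's theorem \cite{Dil}, $X$ is a disjoint union of three possibly empty chains $(a_i)$, $(b_j)$ and $(c_k)$. For $x\in X$, let $i(x),j(x),k(x)$ count the elements of these chains that are at most $x$. We construct free modules $V^t$ and subfunctors $M^t$ of the constant functor $V^t$ on $X$, with the following property:
\begin{quote}
There is a rigid loop $(A,B,C)$ on $V^t$ such that the modules $A_i=M^t(a_i)$, $B_j=M^t(b_j)$ and $C_k=M^t(c_k)$ are members of $A$, $B$ and $C$, respectively.
\end{quote}
Let $A_0=B_0=C_0=0$, and let $A_*,B_*,C_*$ be the largest of these modules along each chain. We begin with $V^0=\Lambda$ and $M^0$ constant. Every loop in rank one is rigid.

Given $M^t$, put
\[
P^t(x)=A_{i(x)}\oplus B_{j(x)}\oplus C_{k(x)}.
\]
The successive quotients along each chain are free, so $P^t$ is a direct sum of functors $\Lambda_{\up y}$. It is projective, and its colimit is $A_*\oplus B_*\oplus C_*$. Summation maps $P^t$ onto $M^t$. Let $M^{t+1}$ be the kernel, and let $V^{t+1}$ be the kernel of $A_*\oplus B_*\oplus C_*\to V^t$. Both lie in the module $W$ formed from $V^t$. For $x=a_i$ we have $B_{j(x)}+C_{k(x)}\subseteq A_i$, and hence
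\[
M^{t+1}(x)=\{v\in W\mid v_B\in B_{j(x)},\ v_C\in C_{k(x)}\}.
\]
As $i$ increases, these modules form a chain contained in $L_1=\{v_B\in B_*,\ v_C\in C_*\}$. By shuffling bases for $B$ and $C$, we obtain a flag $A'$ between $F_{BC}$ and $F_{CB}$ that has all of them, and $L_1$, as members. Define $B'$ and $C'$ symmetrically. In particular, $L_2=\{v_A\in A_*,\ v_C\in C_*\}$ is a member of $B'$.

Insert these three flags into the loop of Proposition~\ref{prop:hexagon} and delete the six others. Then apply Proposition~\ref{prop:restrict} twice, restricting first to $L_1$ and then to $L_1\cap L_2=V^{t+1}$. The modules $M^{t+1}(x)$ lie in $V^{t+1}$ and so remain members. This establishes the property for $t+1$.

The functors $P^t$ form a projective resolution of the constant functor, so the complex of their colimits computes $H_*(X;\Lambda)$. The image of its differential in $\operatorname{colim}P^t$ is a sum of three members, one from each flag of the rigid loop on $V^{t+1}$. By Proposition~\ref{prop:restrict}, it is a direct summand of $V^{t+1}$. In turn $V^{t+1}$ is a direct summand of $\operatorname{colim}P^t$, being the kernel of a map to a free module. The cokernel of each differential is therefore free, and so is its submodule $H_t(X;\Lambda)=H_t(X;\mathbb Z)\otimes\Lambda$. Since $p$ was arbitrary, $H_t(X;\mathbb Z)$ is torsion-free.
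\end{proof}

\end{document}
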